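\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cf}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\re}{\mathrm e}
\newcommand{\ri}{\mathrm i}
\newcommand{\kl}[2]{D(#1\,\|\,#2)}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\dist}{\operatorname{dist}}

\title[Aggregation of arbitrary spectral density estimators]
{Optimal aggregation of arbitrary spectral density estimators for the
Kullback-Leibler loss}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

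\begin{abstract}
We consider the aggregation of $N$ estimators of the spectral density $f$ of a
stationary Gaussian sequence, for the Kullback-Leibler loss. Butucea, Delmas,
Dutfoy and Fischer proved a sharp oracle inequality in deviation when the
logarithms of $f$ and of all the estimators lie in Sobolev balls of order
$r>1/2$. We prove one for arbitrary non-negative integrable estimators and an
arbitrary spectral density, with a remainder term which depends on the
estimators only through their number. For bounded $f$ and confidence
$1-\re^{-x}$, it is of order $\norm{f}_\infty(\log(N)+x)/n$ plus an explicit
bias term. The procedure uses neither $x$ nor any information on $f$. With
matching lower bounds, we obtain the minimax rate of aggregation for every $N$
and every regularity $s\in(0,1]$ of $\sqrt f$. The rate $(\log(N)+x)/n$ holds
down to the regularity $1/2$ included, and fails below it.
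\end{abstract}

\maketitle

\section{Introduction}

In model selection aggregation, see \cite{Nem}, one is given a dictionary of
$N\geq2$ deterministic functions $f_1,\dots,f_N$ and a sample
$X=(X_1,\dots,X_n)$ whose law depends on an unknown function $f$. The aim is to
estimate $f$ almost as well as the best element of the dictionary does. We
measure the error by the generalized Kullback-Leibler divergence:
\[
 \kl{p}{p'}=\int\big(p\log(p/p')-p+p'\big).
\]
An estimator $\hat f$ satisfies a sharp oracle inequality in deviation if, with
probability at least $1-\re^{-x}$:
\begin{equation}\label{eq:oracle}
 \kl{f}{\hat f}\leq\min_{1\leq k\leq N}\kl{f}{f_k}+R_{n,N,x}.
\end{equation}

For an i.i.d.\ sample with density $f$, the progressive mixture rule of
\cite{Cat,Yang} has a remainder $\log(N)/n$ in expectation, which is optimal by
\cite{Lec}. Optimal bounds in deviation were obtained in \cite{Aud,DRZ} for
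regression and in \cite{Bel} for densities under the $L^2$ loss. Butucea,
Delmas, Dutfoy and Fischer \cite{BDDF} proved \eqref{eq:oracle} with a remainder
of order $(\log(N)+x)/n$ in two models: i.i.d.\ sampling from a density, and
stationary Gaussian sequences with spectral density $f$.

The first of these two results has since been improved. If the log-ratios of the
$f_k$ are bounded by $K$, the method of \cite{HZC} gives a remainder of order
$(\log(N)+(K+1)x)/n$. For an arbitrary dictionary containing $f$, the optimal
remainder is the product $x\log(N)/n$, see \cite{CLMQZ}. Both works use
online-to-batch conversions for independent observations.

Less is known for spectral densities. Linear aggregation of lag window
estimators under the $L^2$ loss is treated in \cite{CP}. For the
Kullback-Leibler loss, the best result known to us is still
\cite[Theorem 3.10]{BDDF}. It requires $\log(2\pi f)$ and the $\log(2\pi f_k)$
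to lie in Sobolev balls of order $r>1/2$, whose radii are such that these
functions are bounded by $L$ and $K$ respectively. The $\log(2\pi f_k)$ must
also be linearly independent. The remainder is:
\begin{equation}\label{eq:old}
 R_{n,N,x}=4\big(K\re^{L}+\re^{2L+3K}\big)\frac{\log(N)+x}{n}
 +\frac{\alpha(r,K,L)}{n}.
\end{equation}
Thus zeros, jumps and poles are excluded, for $f$ as well as for the dictionary.

Our main result, Theorem \ref{theo:main}, removes all these assumptions. We
construct a convex combination $\hat f$ of the $f_k$ such that, for every
non-negative integrable dictionary, every spectral density $f$ and every $x>0$,
inequality \eqref{eq:oracle} holds with:
\begin{equation}\label{eq:new}
 R_{n,N,x}=C\left(\inf_{M>0}\Big\{\frac{M\log(N)}{n}
 +\int f\log_+\frac fM\Big\}+\frac{\rho_n(f)\,x}{n}+\Delta_n(f)\right).
\end{equation}
Here $C$ is an absolute constant, $n$ is larger than an absolute constant,
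$\rho_n(f)\leq2\pi\norm{f}_\infty$ is the largest eigenvalue of the covariance
matrix of $X$, and:
\begin{equation}\label{eq:Delta}
 \Delta_n(f)=\sum_{j\in\Z}\beta_j(f)\log\Big(1+\frac{j^2}{n^2}\Big)
 \quad\text{with}\quad
 \beta_j(f)=\frac1{2\pi}\Big|\int_{-\pi}^{\pi}\sqrt{f(y)}\,\re^{-\ri jy}\,dy\Big|^2 .
\end{equation}
Under the assumptions of \cite{BDDF}, the remainder \eqref{eq:new} is at most
$C\re^L(\log(N)+x+L^2)/n$, so that $K$ disappears from \eqref{eq:old}. The order
$(\log(N)+x)/n$ persists for bounded $f$ at the endpoint $r=1/2$, and for every
$f$ of bounded variation. Long memory processes are covered too, at a slower
rate. Notice that $\log(N)$ and $x$ are added: the product which is unavoidable
for arbitrary dictionaries in the i.i.d.\ model does not appear.

Theorem \ref{theo:minimax} then gives the optimal remainder when $f\leq M$ and
$\sqrt f$ has $L^2$ regularity $s\in(0,1]$. For fixed class parameters, large
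$n$, all $N\geq 2$ and $2\leq x\leq n$, it is of order:
\[
 \frac{\min\big(\log(N),\,n^{1/(2s+1)}\big)+x}{n}+n^{-2s}.
\]
In particular the bias term cannot be dropped from \eqref{eq:new}.

As in \cite{DRZ,Bel,BDDF}, we bound the excess loss by an affine function of the
weights which contains a negative quadratic term. In \cite{BDDF} the random part
of the criterion is linear in the weights, and the quadratic term comes from the
bounds on the dictionary. We use instead a nonlinear criterion built on square
roots, whose two ingredients are adapted from the robust tests of
\cite{Bar,BB}. Its nonlinear part is controlled frequency by frequency. This is
possible because an averaged periodogram has a small relative error at most
frequencies.

Section \ref{sec:not} contains the notation. In Section \ref{sec:agg} we define
the aggregate, prove a deterministic inequality for it and deduce the oracle
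inequality. Section \ref{sec:lower} is devoted to the lower bounds and the
minimax rate. Three auxiliary lemmas are proved in the Appendix.

\section{Notations}\label{sec:not}

Functions of the frequency are $2\pi$-periodic. Unless a domain is specified,
integrals and the norm $\norm{\cdot}_2$ refer to the Lebesgue measure on one
period. We set $0/0=0$ and $a/0=+\infty$ for $a>0$. The dictionary consists of
non-negative integrable functions $f_1,\dots,f_N$, with $N\geq 2$. For $\lambda$
in the simplex $\Lambda^+=\{\lambda\in[0,1]^N;\ \sum_k\lambda_k=1\}$, we write
$f_\lambda=\sum_k\lambda_kf_k$.

A spectral density is an even, non-negative, integrable function $f$ with
$\int f>0$. Under $\P_f$, the vector $X$ is centered Gaussian with
$\E[X_tX_{t+j}]=\int f(y)\re^{\ri jy}\,dy$. The largest eigenvalue $\rho_n(f)$
of its covariance matrix is the maximum of
$\int f(y)|\sum_{t=1}^na_t\re^{\ri ty}|^2dy$ over unit vectors $a$. Hence it is
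non-decreasing in $f$, and for all $M>0$:
\begin{equation}\label{eq:rho}
 \rho_n(f)\leq2\pi M+n\int(f-M)_+ .
\end{equation}

Let $d(a,b)=a\log(a/b)-a+b$, so that $\kl{p}{p'}=\int d(p,p')$. The function
$d_-(a,b)=d(a,b)\mathbf 1_{\{b<a\}}$ is non-increasing in $b$. We shall use the
elementary inequalities:
\begin{gather}
 (\sqrt a-\sqrt b)^2\leq d(a,b)\leq\frac{(a-b)^2}{b},\label{eq:d1}\\
 \frac{(a-b)^2}{2a}\leq d(a,b)\leq a\log\frac ab\ \text{ if }b\leq a,
 \qquad a\log\frac ab\leq4d(a,b)\ \text{ if }b\leq\frac a2.\label{eq:d2}
\end{gather}

The regularity of $f$ is measured by:
\[
 \omega_f(u)=\int\Big(\sqrt{f(y+u)}-\sqrt{f(y)}\Big)^2dy
 =2\sum_{j\in\Z}\beta_j(f)(1-\cos(ju)).
\]
Since $2\int_0^\infty(1-\cos(ju))\re^{-nu}du/u=\log(1+j^2/n^2)$, the bias term
\eqref{eq:Delta} is also given by:
\begin{equation}\label{eq:Delta2}
 \Delta_n(f)=\int_0^\infty\omega_f(u)\,\re^{-nu}\,\frac{du}{u}.
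\end{equation}
In particular, for $s\in(0,1]$:
\begin{equation}\label{eq:Delta3}
 \omega_f(u)\leq R^2u^{2s}\ \text{ for all }u>0
 \quad\Longrightarrow\quad\Delta_n(f)\leq s^{-1}R^2n^{-2s}.
\end{equation}

For an integer $q\geq1$, we divide the circle into the $q$ cells
$Q_j=[y_j-\pi/q,y_j+\pi/q)$, where $y_j=2\pi j/q$ and $1\leq j\leq q$. We denote
by $p^\#$ the function equal on $Q_j$ to the mean $p_j^\#$ of $p$ on $Q_j$. The
next lemma is proved in Section \ref{sec:pf-ent}.

\begin{lem}\label{lem:ent}
There is an absolute constant $C$ such that $\kl{p}{p^\#}\leq C\Delta_q(p)$ for
every spectral density $p$ and every $q\geq1$.
\end{lem}

Our preliminary estimator is a piecewise constant version of Welch's averaged
periodogram \cite{Wel}. Let $m\geq96$ be an integer, the number of blocks, and
assume $n\geq m$. Take $q=\lfloor n/m\rfloor+1$ and the taper
$h_t=\sqrt{2/q}\,\sin(\pi t/q)$, for which $\sum_{t=1}^{q-1}h_t^2=1$. For
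$a\in\R^n$, we set:
\[
 F_{bj}(a)=\frac1{\sqrt{2\pi}}\sum_{t=1}^{q-1}h_t\,a_{(b-1)(q-1)+t}\,\re^{-\ri ty_j},
 \qquad
 I[a](y)=\frac1m\sum_{b=1}^m|F_{bj}(a)|^2\ \text{ for }y\in Q_j,
\]
and $I=I[X]$. Almost surely $I$ is positive everywhere, see Section
\ref{sec:taper}. As $q>n/m$, we have $\Delta_q\leq m^2\Delta_n$.

The letters $c$ and $C$ stand for positive absolute constants, and $C_m$ for a
constant depending only on $m$. Their values may change from line to line. Until
$m$ is fixed, at the end of the proof of Theorem \ref{theo:main}, the constants
$c$ and $C$ do not depend on $m$.

\section{Convex aggregation of arbitrary estimators}\label{sec:agg}

\subsection{Aggregation procedure}

We compare two elements of the dictionary through the bounded antisymmetric
ratio used in \cite{BB}:
\[
 r_{ik}=\frac{\sqrt{f_k}-\sqrt{f_i}}{\sqrt{f_k}+\sqrt{f_i}}\in[-1,1].
\]
We define a data-driven level and the corresponding truncation of $I$ by:
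\begin{equation}\label{eq:Mhat}
 \hat M=\max_{1\leq i,k\leq N}\ \sup_{z>0}\
 \frac{\int r_{ik}^2\,(I\wedge z)^2}{m^{-1}\int r_{ik}^2\,I+z\log(N)/n},
 \qquad J=I\wedge\hat M.
\end{equation}
We leave aside the trivial case where all the $f_k$ are equal a.e. Then
$0<\hat M\leq m\norm{I}_\infty$ and $J>0$. For $\lambda\in\Lambda^+$, let
$T_k(\lambda)=\int\tau_k(\lambda)\in(-\infty,+\infty]$, with:
\[
 \tau_k(\lambda)=2J\,\frac{\sqrt{f_k}-\sum_i\lambda_i\sqrt{f_i}}{\sqrt{f_\lambda}}
 +4(I-J)\sum_i\lambda_ir_{ik}+f_\lambda-f_k .
\]
The statistic $T_k(\lambda)$ is meant to estimate
$\kl{f}{f_\lambda}-\kl{f}{f_k}$ from above. Its first term is related to the
test of \cite{Bar}, and is large where $f_\lambda$ is much smaller than $f_k$.
The part of $I$ above the level $\hat M$ only multiplies a bounded function.

\begin{lem}\label{lem:kkm}
There exists $\hat\lambda\in\Lambda^+$ such that $T_k(\hat\lambda)\leq0$ for all
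$1\leq k\leq N$.
\end{lem}

\begin{proof}
Fix a frequency. The map $\lambda\mapsto\sqrt{f_k/f_\lambda}$ is continuous with
values in $[0,+\infty]$. By the Cauchy-Schwarz inequality:
\[
 0\leq\frac{\sum_i\lambda_i\sqrt{f_i}}{\sqrt{f_\lambda}}
 \leq\Big(\sum_{i:\,f_i>0}\lambda_i\Big)^{1/2},
\]
so this ratio is continuous too, including where $f_\lambda=0$. As
$\tau_k(\lambda)\geq-4I-f_k$, Fatou's lemma shows that $T_k$ is lower
semi-continuous. Hence the sets $\{T_k\leq0\}$ are closed.

If $\lambda_k>0$, then $f_k/f_\lambda\leq1/\lambda_k$ and $T_k(\lambda)$ is
finite. Since $r_{ik}=-r_{ki}$, we have
$\sum_{k:\,\lambda_k>0}\lambda_kT_k(\lambda)=0$. So every $\lambda$ belongs to
$\{T_k\leq0\}$ for some $k$ with $\lambda_k>0$. By the
Knaster-Kuratowski-Mazurkiewicz lemma \cite{KKM}, $N$ closed subsets of the
simplex with this property have a common point.
\end{proof}

We choose such a $\hat\lambda$, say the first one in the lexicographic order,
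and we set:
\begin{equation}\label{eq:fhat}
 \hat f=f_{\hat\lambda}.
\end{equation}
It is a spectral density whenever the $f_k$ are. The next inequality is
deterministic. The auxiliary function $J'$ plays no role in the procedure, and
will be chosen later as a typical value of $J$.

\begin{prop}\label{prop:det}
Let $J'$ be a non-negative measurable function which vanishes on $\{f=0\}$. For
all $\lambda\in\Lambda^+$ and $1\leq k\leq N$, we have:
\[
 \kl{f}{f_\lambda}\leq\kl{f}{f_k}+T_k(\lambda)
 +108\,\norm{\sqrt J-\sqrt{J'}}_2^2+\max_{1\leq i\leq N}V_{ik},
\]
where:
\[
 V_{ik}=4\int r_{ik}(f-I)+\int r_{ik}^2\,\Phi
 \quad\text{and}\quad
 \Phi=36\,d_-(f,J)+144\,\frac{(J'-f)_+^2}{f}-\frac f8 .
\]
\end{prop}

\begin{proof}
We may assume that $\kl{f}{f_k}$ and $T_k(\lambda)$ are finite. Then, outside a
null set, $f_\lambda=0$ implies $f_k=0$, which implies $f=0$. Fix a frequency
outside this set. Write $r=r_{ik}$, let $\av{\cdot}$ denote the average over $i$
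with weights $\lambda_i$, and set $W=\av{r^2}\leq1$. It is enough to prove, and
then to integrate:
\begin{equation}\label{eq:point}
 d(f,f_\lambda)-d(f,f_k)-\tau_k(\lambda)
 \leq4(f-I)\av r+W\Phi+108(\sqrt J-\sqrt{J'})^2 .
\end{equation}
If $f_\lambda=0$, the left hand side and the averages vanish. Otherwise, set
$v=\sqrt{f_k/f_\lambda}$ and $U=\sqrt{f_i/f_\lambda}$. We have $\av{U^2}=1$,
$\av U\leq1$ and $r(v+U)=v-U$. Define:
\[
 \delta=2(v-\av U)-4\av r=2\av{r\,(v+U-2)}.
\]
Then $\delta\geq2v-6$ and $\tau_k(\lambda)=4I\av r+J\delta+f_\lambda-f_k$. If
$f=0$, then $J'=\Phi=0$, and \eqref{eq:point} follows from $-J\delta\leq6J$.

Assume now $f>0$, so that $v>0$. The left hand side of \eqref{eq:point} equals
$4(f-I)\av r+P$, where:
\[
 P=(f-J)\delta-f\Gamma,\qquad
 \Gamma=2(v-\av U)-2\log v=\varphi(v)+\av{(U-1)^2},
\]
and $\varphi(v)=2(v-1-\log v)\geq(v-1)^2/\max(1,v)$.

We first compare $W$, $\delta$ and $\Gamma$. The subadditivity of $\tanh$ on
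$[0,+\infty]$ gives $|r|\leq\frac{|v-1|}{v+1}+\frac{|U-1|}{U+1}$, and thus:
\begin{equation}\label{eq:WG}
 W\leq2\Gamma.
\end{equation}
By the Cauchy-Schwarz inequality, used twice:
\begin{equation}\label{eq:small}
 |\delta|\leq2\sqrt W\Big(\sqrt{8\varphi(v)}+\av{(U-1)^2}^{1/2}\Big)
 \leq6\sqrt{W\Gamma}\qquad\text{if }v\leq8.
\end{equation}
If $v>8$, then $\av r\geq1-2\av U/v\geq3/4$ and $2\log v\leq\varphi(v)/2$. As
$\delta=\Gamma+2\log v-4\av r$, we get:
\begin{equation}\label{eq:large}
 W\geq\tfrac12,\qquad v\leq\delta\leq\tfrac32\Gamma,\qquad
 \delta-\Gamma\leq2\log v-3\qquad\text{if }v>8.
\end{equation}
We now bound $P$ in four cases.

\emph{Case $J\leq f$ and $v\leq8$.} By \eqref{eq:small}, and then \eqref{eq:WG}
and \eqref{eq:d2}:
\[
 P\leq18\frac{(f-J)^2}{f}W-\frac{f\Gamma}2\leq W\Big(36\,d(f,J)-\frac f4\Big).
\]

\emph{Case $f/2\leq J\leq f$ and $v>8$.} By \eqref{eq:large} and \eqref{eq:WG},
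we have $P\leq-f\Gamma/4\leq-fW/8$.

\emph{Case $J<f/2$ and $v>8$.} By \eqref{eq:large}, we have
$P=f(\delta-\Gamma)-J\delta\leq2f\log v-3f-Jv$. This expression is maximal at
$v=2f/J$. With \eqref{eq:d2} and $1/2\leq W\leq1$, we obtain:
\[
 P\leq2f\log(f/J)-f\leq W\big(16\,d(f,J)-f\big).
\]

\emph{Case $J>f$.} For every $v$ we have $-\delta\leq6\min(1,\sqrt{W\Gamma})$.
Since $J\leq\frac{18}{17}J'+18(\sqrt J-\sqrt{J'})^2$, we have
$J-f\leq a+18(\sqrt J-\sqrt{J'})^2$ with $a=2(J'-f)_++f/17$. Therefore:
\[
 P-108(\sqrt J-\sqrt{J'})^2\leq6a\sqrt{W\Gamma}-f\Gamma
 \leq W\Big(\frac{18a^2}{f}-\frac f4\Big)
 \leq W\Big(144\frac{(J'-f)_+^2}{f}-\frac f8\Big).
\]
This proves \eqref{eq:point} in all cases.
\end{proof}

\subsection{Application to spectral density estimation}

We need two properties of $I$, which are proved in Sections \ref{sec:pf-coup}
and \ref{sec:pf-ball}. The first one says that $I$ is close to $fG$, where $G$
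is the normalized averaged periodogram of a white noise.

\begin{lem}\label{lem:coup}
Let $f$ be a spectral density and $Z$ a standard Gaussian vector in $\R^{2n}$.
There are non-negative step functions $I^\zeta$ and $G^\zeta$, indexed by
$\zeta\in\R^{2n}$, such that $I^Z$ has the law of $I$ under $\P_f$ and:
\begin{enumerate}
\item[(i)] For all $\zeta,\zeta'\in\R^{2n}$:
\[
 \norm{\sqrt{I^\zeta}-\sqrt{I^{\zeta'}}}_2^2\leq\frac{2\rho_n(f)}n|\zeta-\zeta'|^2,
 \qquad
 \norm{\sqrt{G^\zeta}-\sqrt{G^{\zeta'}}}_2^2\leq\frac{4\pi}n|\zeta-\zeta'|^2 .
\]
\item[(ii)] For all $y$ and all real $\phi\in L^2$:
\[
 \E\,G^Z(y)=1,\qquad\E(G^Z(y)-1)^2\leq\frac2m,\qquad
 \E\Big(\int\phi\,(G^Z-1)\Big)^2\leq\frac{8\pi}n\norm{\phi}_2^2 .
\]
\item[(iii)] $\E\,\norm{\sqrt{I^Z}-\sqrt{fG^Z}}_2^2\leq C_m\Delta_n(f)$.
\end{enumerate}
\end{lem}

The second one controls the very small values of $I$. It is the reason why
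$\log(N)$ and $x$ are added rather than multiplied.

\begin{lem}\label{lem:ball}
Let $p\leq f$ be spectral densities, $w$ a deterministic measurable function
with values in $[0,1]$, and $t>0$. With $\P_f$-probability at least
$1-\re^{-t}$:
\[
 \int w\,p\,\log_+\Big(\frac{4p^\#}{m^3I}\Big)
 \leq\frac{16}m\int w\,p+32\pi m\,\frac{\rho_n(p)\,t}{n}.
\]
\end{lem}

We can now state the main result.

\begin{theo}\label{theo:main}
There exist absolute constants $m$ and $C$ such that the following holds. Let
$n\geq m$, let $f$ be any spectral density and let $f_1,\dots,f_N$ be any
non-negative integrable functions. Let $\hat f$ be given by \eqref{eq:fhat}.
Then for all $M>0$ and $x>0$, with $\P_f$-probability at least $1-\re^{-x}$:
\[
 \kl{f}{\hat f}\leq\min_{1\leq k\leq N}\kl{f}{f_k}
 +C\left(\frac{M\log(N)+\rho_n(f)\,x}{n}+\int f\log_+\frac fM+\Delta_n(f)\right).
\]
In particular, if $f$ is bounded, \eqref{eq:oracle} holds with:
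\begin{equation}\label{eq:bounded}
 R_{n,N,x}=C\left(\norm{f}_\infty\frac{\log(N)+x}{n}+\Delta_n(f)\right).
\end{equation}
\end{theo}

\begin{proof}
Let $\cR$ be the expression in parentheses in the first inequality. We may
assume that it is finite. Set $g=f\wedge M$ and $S_{ik}=\int r_{ik}^2f$. We have
$(\sqrt f-\sqrt g)^2\leq f-g\leq f\log_+(f/M)$ and $\omega_g\leq\omega_f$. With
\eqref{eq:rho}, \eqref{eq:Delta2} and Lemma \ref{lem:ent}, this gives:
\begin{equation}\label{eq:prelim}
 \norm{\sqrt f-\sqrt g}_2^2\leq\int(f-g)\leq\cR,\qquad
 \frac{\rho_n(f)}n\leq C\cR,\qquad
 \kl{f}{f^\#}+\kl{g}{g^\#}\leq C_m\cR.
\end{equation}
Since $\hat f$ depends on $X$ only through $I$, we may take $I=I^Z$.

\subsubsection*{First step: A favourable event}
By the Gaussian isoperimetric inequality \cite{Bor}, if $A$ is closed and
$\P(Z\in A)\geq1/2$, then for all $t>0$:
\begin{equation}\label{eq:iso}
 \P\big(\dist(Z,A)^2>2t\big)\leq\re^{-t}/2 .
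\end{equation}
We apply it twice. Let $A_{ik}$ be the closed set of the $\zeta$ such that:
\begin{equation}\label{eq:Aik}
 \int r_{ik}^2\,g\,(G^\zeta-1)^2\leq\frac{8S_{ik}}m
 \quad\text{and}\quad
 \Big(\int r_{ik}\,g\,(G^\zeta-1)\Big)^2\leq\frac{32\pi MS_{ik}}n .
\end{equation}
By Lemma \ref{lem:coup} (ii) and Markov's inequality, $\P(Z\in A_{ik})\geq1/2$.
Next, Lemma \ref{lem:coup} (ii)-(iii) and \eqref{eq:prelim} give
$\E\norm{\sqrt{I^Z}-\sqrt{gG^Z}}_2^2\leq C_m\cR$. With this constant, let $A$ be
the closed set of the $\zeta$ such that:
\[
 \norm{\sqrt{I^\zeta}-\sqrt{gG^\zeta}}_2^2\leq4C_m\cR
 \quad\text{and}\quad
 \max_{i,k}\dist(\zeta,A_{ik})^2\leq6\log(N).
\]
By Markov's inequality and \eqref{eq:iso}, we have
$\P(Z\notin A)\leq1/4+1/(2N)\leq1/2$. Using \eqref{eq:iso} again, with
probability at least $1-\re^{-x}/2$ there is $\zeta'\in A$ with
$|Z-\zeta'|^2\leq2x$.

We also apply Lemma \ref{lem:ball} with $p=g$, $w=r_{ik}^2$ and
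$t=x+\log(4N^2)$ for each pair $(i,k)$, and once with $p=f$,
$w=\mathbf 1_{\{f>2M\}}$ and $t=x+\log4$. Notice that
$\rho_n(g)\leq\min(2\pi M,\rho_n(f))$ and $\int_{\{f>2M\}}f\leq\cR/\log2$. Thus,
with probability at least $1-\re^{-x}/2$, for all $i,k$:
\begin{equation}\label{eq:balls}
 \int r_{ik}^2\,g\log_+\Big(\frac{4g^\#}{m^3I}\Big)\leq\frac{16S_{ik}}m+C_m\cR,
 \qquad
 \int_{\{f>2M\}}f\log_+\Big(\frac{4f^\#}{m^3I}\Big)\leq C_m\cR.
\end{equation}

From now on we work on the intersection of these two events. Set $G'=G^{\zeta'}$
and $J'=(gG')\wedge\hat M$. By Lemma \ref{lem:coup} (i):
\begin{equation}\label{eq:JJ}
 \norm{\sqrt J-\sqrt{J'}}_2^2\leq\norm{\sqrt I-\sqrt{gG'}}_2^2\leq C_m\cR.
\end{equation}
Notice that $J'$ does not depend on $(i,k)$. We now fix a pair $(i,k)$, write
$r=r_{ik}$ and $S=S_{ik}$, and bound $V_{ik}$. Choose $\zeta''\in A_{ik}$ with
$|\zeta'-\zeta''|^2\leq6\log(N)$. Then $G''=G^{\zeta''}$ and
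$\varepsilon=\sqrt I-\sqrt{gG''}$ satisfy:
\begin{equation}\label{eq:eps}
 \norm{\sqrt{G'}-\sqrt{G''}}_2^2\leq\frac{24\pi\log(N)}n,\qquad
 \norm{\varepsilon}_2^2\leq C_m\cR .
\end{equation}
From \eqref{eq:Aik} we get $\int r^2g\,(G'')^2\leq3S$ and $\int r^2gG''\leq2S$.
We have $\sqrt f-\sqrt I=(\sqrt f-\sqrt g)+\sqrt g(1-\sqrt{G''})-\varepsilon$
and $|1-\sqrt{G''}|\leq|1-G''|$, so that:
\begin{equation}\label{eq:hell}
 \int r^2(\sqrt f-\sqrt I)^2\leq\frac{24S}m+C_m\cR.
\end{equation}
As $m\geq96$, it follows that:
\begin{equation}\label{eq:SI}
 \int r^2I\leq3S+C_m\cR\quad\text{and}\quad S\leq4\int r^2I+C_m\cR.
\end{equation}

\subsubsection*{Second step: The linear term}
We write $f-I=(f-g)-g(G''-1)-2\varepsilon\sqrt{gG''}-\varepsilon^2$. By
\eqref{eq:prelim}, \eqref{eq:Aik}, \eqref{eq:eps} and the Cauchy-Schwarz
inequality:
\begin{equation}\label{eq:lin}
 \int r(f-I)\leq\cR+\sqrt{32\pi MS/n}+2\sqrt{2S}\,\norm{\varepsilon}_2
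 +\norm{\varepsilon}_2^2\leq\frac Sm+C_m\cR.
\end{equation}

\subsubsection*{Third step: Upper fluctuations}
We first bound $\hat M$. If $z\leq M$, then
$\int r^2(I\wedge z)^2\leq M\int r^2I$. Let $z>M$. From
$I\leq2gG''+2\varepsilon^2$ we get
$(I\wedge z)^2\leq8(gG'')^2+4z\varepsilon^2$. Hence, by \eqref{eq:SI}:
\[
 \int r^2(I\wedge z)^2\leq24MS+4z\norm{\varepsilon}_2^2
 \leq96M\int r^2I+C_m\,z\,\cR.
\]
These bounds hold for every pair $(i,k)$. So
$\hat M\leq96mM+C_m n\cR/\log(N)$, which gives:
\begin{equation}\label{eq:Mbound}
 \hat M\log(N)/n\leq C_m\cR.
\end{equation}

At a frequency where $g>0$, consider the map
$\chi(u)=((gu^2)\wedge\hat M-g)_+/\sqrt g$ on $[0,+\infty)$. It is Lipschitz
with constant $2\hat M^{1/2}$, and $\chi(u)\leq\sqrt g\,|u^2-1|$. Since
$g\leq f$:
\[
 \frac{(J'-f)_+}{\sqrt f}\leq\chi(\sqrt{G'})
 \leq\sqrt g\,|G''-1|+2\hat M^{1/2}\,|\sqrt{G'}-\sqrt{G''}|.
\]
Where $g=0$, the left hand side vanishes. We deduce from \eqref{eq:Aik},
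\eqref{eq:eps} and \eqref{eq:Mbound} that:
\begin{equation}\label{eq:up}
 \int r^2\,\frac{(J'-f)_+^2}{f}\leq\frac{16S}m+C_m\cR.
\end{equation}

\subsubsection*{Fourth step: Lower fluctuations}
Set $I_M=I\wedge M$. We claim that:
\begin{equation}\label{eq:low1}
 d_-(f,J)\leq8\,d_-(f,I_M)+4I_M^2/\hat M .
\end{equation}
This is clear if $J=I$ or $J\geq f$. Otherwise $J=\hat M<f$, and
$d_-(f,J)\leq f\log(f/\hat M)$. If $I_M\geq f/2$, the latter is at most
$f^2/\hat M\leq4I_M^2/\hat M$. If $I_M<f/2$, then \eqref{eq:d2} gives:
\[
 f\log\frac f{\hat M}=2f\log\frac f{I_M}+f\log\frac{I_M^2}{f\hat M}
 \leq8\,d_-(f,I_M)+\frac{I_M^2}{\hat M}.
\]
This proves \eqref{eq:low1}. Taking $z=M$ in \eqref{eq:Mhat} and using
\eqref{eq:SI}, we get:
\begin{equation}\label{eq:low2}
 \int r^2\,\frac{I_M^2}{\hat M}\leq\frac1m\int r^2I+\frac{M\log(N)}n
 \leq\frac{3S}m+C_m\cR.
\end{equation}
Next, we have $d_-(f,I_M)\leq d_-(f,M)+d_-(f,I)$, and thus:
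\begin{equation}\label{eq:low3}
 d_-(f,I_M)\leq f\log_+\frac fM+12\log(m)(\sqrt f-\sqrt I)^2
 +f\log_+\frac f{m^3I}.
\end{equation}
Indeed, if $f/4<I<f$, then $d(f,I)\leq9(\sqrt f-\sqrt I)^2$ by \eqref{eq:d1}. If
$I\leq f/4$, then $d(f,I)\leq f\log(f/I)$ and $f\leq4(\sqrt f-\sqrt I)^2$.

It remains to treat the last term of \eqref{eq:low3}. For $p\in\{g,f\}$, at a
frequency where $f\leq2p$, we have by \eqref{eq:d2}:
\[
 f\log_+\frac f{m^3I}\leq2p\log_+\frac p{2p^\#}+2p\log_+\frac{4p^\#}{m^3I}
 \leq8\,d(p,p^\#)+2p\log_+\frac{4p^\#}{m^3I}.
\]
We use this with $p=g$ on $\{f\leq2M\}$ and with $p=f$ on $\{f>2M\}$. By
\eqref{eq:prelim} and \eqref{eq:balls}, we obtain
$\int r^2f\log_+(f/(m^3I))\leq32S/m+C_m\cR$. Together with \eqref{eq:hell},
\eqref{eq:low1}, \eqref{eq:low2} and \eqref{eq:low3}, this yields:
\begin{equation}\label{eq:low}
 \int r^2\,d_-(f,J)\leq C\,\frac{\log(m)}m\,S+C_m\cR.
\end{equation}

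\subsubsection*{Fifth step: Conclusion}
By \eqref{eq:lin}, \eqref{eq:up} and \eqref{eq:low}, we have for all $i,k$:
\[
 V_{ik}\leq\Big(C\,\frac{\log(m)}m-\frac18\Big)S_{ik}+C_m\cR,
\]
where $C$ does not depend on $m$. We fix $m$ so large that the coefficient of
$S_{ik}$ is negative. Proposition \ref{prop:det} and \eqref{eq:JJ} then show
that, with probability at least $1-\re^{-x}$:
\begin{equation}\label{eq:unif}
 \kl{f}{f_\lambda}\leq\kl{f}{f_k}+T_k(\lambda)+C_m\cR
 \quad\text{for all }\lambda\in\Lambda^+\text{ and }1\leq k\leq N.
\end{equation}
The choice $\lambda=\hat\lambda$ gives the first assertion. For
\eqref{eq:bounded}, take $M=\norm{f}_\infty$ and use \eqref{eq:rho}.
\end{proof}

\begin{cor}\label{cor:ex}
Let $n\geq m$. For every dictionary, $\hat f$ satisfies \eqref{eq:oracle} with
the following remainder terms.
\begin{enumerate}
\item If $2\pi f=\re^{\ell}$, where $\ell\in L^2$, $\ell\leq L$ and
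$\ell(y)=\sum_ja_j\re^{\ri jy}$, then:
\[
 R_{n,N,x}=\frac{C\re^L}n\Big(\log(N)+x+\sum_j|j||a_j|^2\Big).
\]
\item If $f$ has finite total variation $\mathrm{TV}(f)$ on the circle, then:
\[
 R_{n,N,x}=\frac Cn\big(\norm{f}_\infty(\log(N)+x)+\mathrm{TV}(f)\big).
\]
\item If $f(y)=|y|^{-\alpha}$ on $[-\pi,\pi]$, with $0<\alpha<1$, then, for a
constant $C(\alpha)$:
\[
 R_{n,N,x}=C(\alpha)\,\frac{\log(N)^{1-\alpha}+x}{n^{1-\alpha}}.
\]
\end{enumerate}
\end{cor}

\begin{proof}
For (1), we have $\omega_f(u)\leq\re^L\norm{\ell(\cdot+u)-\ell}_2^2/(8\pi)$. By
\eqref{eq:Delta2} and $\log(1+z^2)\leq|z|$, we get
$\Delta_n(f)\leq\re^L\sum_j|j||a_j|^2/(4n)$.

For (2) and (3), we use $\omega_f(u)\leq\int|f(\cdot+u)-f|$ and
\eqref{eq:Delta3}. This integral is at most $\mathrm{TV}(f)u$ in case (2), and
$C(\alpha)u^{1-\alpha}$ in case (3). In case (3), inequality \eqref{eq:rho} at
the level $n^\alpha$ gives $\rho_n(f)\leq C(\alpha)n^\alpha$, and we apply
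Theorem \ref{theo:main} with $M=(n/\log(N))^\alpha$.
\end{proof}

The spectral densities considered in \cite{BDDF} satisfy the assumptions of (1),
with $\sum_j|j||a_j|^2\leq L^2$.

\begin{rem}
The constants $m$ and $C$ given by the proof are large, and we have not tried to
optimize them. The weights solve an equilibrium problem, whereas those of
\cite{BDDF} maximize a concave function, and we do not study their computation.
An approximate solution is enough: by \eqref{eq:unif}, any data-dependent
$\lambda$ with $\max_kT_k(\lambda)\leq\eta$ increases the remainder by at most
$\eta$.
\end{rem}

\section{Lower bounds}\label{sec:lower}

For $s\in(0,1]$ and $R,M>0$, let $\cf_s(R,M)$ be the set of the spectral
densities $f\leq M$ such that $\omega_f(u)\leq R^2u^{2s}$ for all $u>0$. We set:
\[
 \kappa_n=\Big(\frac{nR^2}{M}\Big)^{1/(2s+1)}
 \quad\text{and}\quad
 \psi_{n,N,x}=M\,\frac{\min(\log(N),\kappa_n)+x}{n}+\frac{R^2}{n^{2s}}.
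\]

\subsection{Lower bound in deviation}

\begin{prop}\label{prop:lower}
Assume $N\geq2$, $\kappa_n\leq n$ and $2\leq x\leq n$. There exist
$f_1,\dots,f_N$ in $\cf_s(R,M)$, not necessarily distinct, such that every
non-negative estimator $\hat f_n$ satisfies:
\[
 \max_{1\leq k\leq N}\P_{f_k}\big(\kl{f_k}{\hat f_n}\geq c\,\psi_{n,N,x}\big)>\re^{-x},
\]
where $c>0$ is an absolute constant.
\end{prop}

\begin{proof}
It is enough to treat separately each of the three terms of $\psi_{n,N,x}$.
Suppose that distinct elements of a finite family satisfy
$\norm{\sqrt{f_i}-\sqrt{f_k}}_2^2\geq4t$. By \eqref{eq:d1}, on the event
$\kl{f_k}{\hat f_n}<t$, the element closest to $\hat f_n$ for this distance is
$f_k$. So we only need lower bounds on errors of tests. We use the standard
tools of \cite[Chapter 2]{Tsy}.

All our functions have the form $f^\phi=M(1+a\phi)^2/4$, with $0<a\leq1$ and
$\phi$ even, $|\phi|\leq1$. They are bounded by $M$. If $\phi\geq0$, then
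$f^0\leq f^\phi\leq(1+3a)f^0$. In that case, the eigenvalues $\nu_i$ of the
covariance matrix under $f^\phi$, divided by $2\pi f^0$, lie in $[1,1+3a]$.
Hence:
\begin{equation}\label{eq:KLgauss}
 \kl{\P_{f^\phi}}{\P_{f^0}}=\frac12\sum_{i=1}^n(\nu_i-1-\log\nu_i)\leq\frac94\,na^2.
\end{equation}

\subsubsection*{The bias term}
Take $\phi=\pm\cos(ny)$ and $a^2=R^2n^{-2s}/(\pi M)$, which is at most $1$ since
$\kappa_n\leq n$. The two resulting functions $f^\pm$ satisfy:
\[
 \omega_{f^\pm}(u)=\frac\pi2Ma^2(1-\cos(nu))\leq R^2u^{2s},\qquad
 \norm{\sqrt{f^+}-\sqrt{f^-}}_2^2=\pi Ma^2=R^2n^{-2s}.
\]
As $f^+-f^-=Ma\cos(ny)$, they have the same covariances up to the lag $n-1$. So
$\P_{f^+}=\P_{f^-}$, and every test errs with probability at least $1/2>\re^{-x}$
under one of them.

\subsubsection*{The deviation term}
Take $\phi=0$ and $\phi=1$, with $a^2=x/(9n)$. The squared distance is
$\pi Mx/(18n)$, and the divergence \eqref{eq:KLgauss} is at most $x/4$. By the
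Bretagnolle-Huber inequality, one of the two errors of any test is at least
$\re^{-x/4}/4>\re^{-x}$.

\subsubsection*{The term in $N$}
Let $\kappa=\lfloor\min(\log(N),\kappa_n)\rfloor$. If $\kappa<32$, this term is
at most $16$ times the deviation term. Otherwise we use disjoint bumps, as in
\cite{Lec,BDDF}. Take $a^2=\kappa/(128n)$ and, for $\theta\in\{0,1\}^\kappa$:
\[
 \phi_\theta(y)=\theta_j|\sin(\kappa y)|\quad\text{for }
 (j-1)\pi/\kappa\leq|y|\leq j\pi/\kappa,\quad1\leq j\leq\kappa.
\]
This function is $\kappa$-Lipschitz with values in $[0,1]$. As
$\kappa\leq\kappa_n$, we get
$\omega_{f^{\phi_\theta}}(u)\leq\frac\pi2Ma^2(\kappa u)^{2s}\leq R^2u^{2s}$. The
Varshamov-Gilbert lemma provides at least $2^{\kappa/8}$ vectors $\theta$ at
mutual Hamming distances at least $\kappa/8$. There are at most $2^\kappa\leq N$
of them, and the corresponding squared distances are at least
$\pi Ma^2/32=cM\kappa/n$. By Fano's inequality and \eqref{eq:KLgauss}, the
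maximal error of any test is at least:
\[
 1-\frac{9\kappa/512+\log2}{(\kappa/8)\log2}\geq\frac12>\re^{-x}.\qedhere
\]
\end{proof}

\begin{rem}
With $a=1$, the first construction shows that no remainder smaller than
$\pi M/4$ is possible for $x\geq 2$ if one only assumes $f\leq M$. With
$M=2/\pi$ and $a$ a small multiple of $n^{-r}$, where $0<r<1/2$, the functions
$\log(2\pi f^\pm)=2\log(1\pm a\cos(ny))$ are uniformly small and lie in any given
centered Sobolev ball of order $r$. The remainder is then at least of order
$n^{-2r}$. So the exponent $1/2$ in Corollary \ref{cor:ex} (1) cannot be
lowered, even if the dictionary is as regular as $f$, as in \cite{BDDF}. We do
not study the case of a dictionary known to be smoother than $f$.
\end{rem}

\subsection{Minimax rate of aggregation}

Let $R^*_{n,N,x}$ be the infimum of the $t\geq0$ such that, for every dictionary
of size $N$, some estimator $\hat f_n$ satisfies:
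\[
 \sup_{f\in\cf_s(R,M)}\P_f\Big(\kl{f}{\hat f_n}>\min_{1\leq k\leq N}\kl{f}{f_k}+t\Big)
 \leq\re^{-x}.
\]

\begin{theo}\label{theo:minimax}
There are absolute constants $c,C>0$ such that, for all $s\in(0,1]$, $R,M>0$ and
$n\geq m$ with $\log(n)\leq\kappa_n\leq n$, all $N\geq2$ and all
$2\leq x\leq n$:
\[
 c\,\psi_{n,N,x}\leq R^*_{n,N,x}\leq\frac Cs\,\psi_{n,N,x}.
\]
\end{theo}

For fixed $s$, $R$ and $M$, the condition on $\kappa_n$ holds for all large $n$.

\begin{proof}
The lower bound is Proposition \ref{prop:lower}. If $\log(N)\leq\kappa_n$, the
upper bound follows from \eqref{eq:bounded} and \eqref{eq:Delta3}.

If $\log(N)>\kappa_n$, we replace the dictionary by a net of $\cf_s(R,M)$. Set
$\kappa=\lceil\kappa_n\rceil\leq 2\kappa_n$ and
$\eta^2=M\kappa/n\geq R^2\kappa^{-2s}$. In this proof, $f^\#$ refers to the
partition into $\kappa$ cells. For $f\in\cf_s(R,M)$, let
$u_j=\lfloor(f_j^\#)^{1/2}/\eta\rfloor+1$, and let $\tilde f$ be equal to
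$\eta^2u_j^2$ on the $j$-th cell. By Lemma \ref{lem:ent}, \eqref{eq:Delta3} and
\eqref{eq:d1}:
\[
 \kl{f}{\tilde f}=\kl{f}{f^\#}+\kl{f^\#}{\tilde f}\leq C\eta^2/s.
\]
The triangle inequality in $L^2$ of each cell gives:
\[
 \frac{2\pi}\kappa\sum_{j=1}^{\kappa-1}\Big((f^\#_{j+1})^{1/2}-(f^\#_j)^{1/2}\Big)^2
 \leq\omega_f(2\pi/\kappa)\leq4\pi^2\eta^2.
\]
Hence $\sum_j|u_{j+1}-u_j|\leq4\kappa$, and $1\leq u_1\leq\sqrt n+1$. The number
of sequences of positive integers with these two properties is at most
$(\sqrt n+1)\re^{C\kappa}$, and its logarithm is therefore at most $C\kappa_n$.
We apply \eqref{eq:bounded} to the dictionary of the corresponding step
functions. With probability at least $1-\re^{-x}$, the aggregate satisfies
$\kl{f}{\hat f}\leq C\psi_{n,N,x}/s$. This is enough, as
$\min_k\kl{f}{f_k}\geq0$.
\end{proof}

\section{Appendix}

\subsection{Results on the tapered periodogram}\label{sec:taper}

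The discrete Parseval identity and $h_t^2\leq2/q$ give, for $a\in\R^n$:
\begin{equation}\label{eq:pars}
 \sum_{j=1}^q|F_{1j}(a)|^2\leq\frac{|a|^2}\pi
 \quad\text{and}\quad
 \int I[a]\leq\frac{2|a|^2}{mq}\leq\frac{2|a|^2}n.
\end{equation}
Set $H(u)=\sum_{t=1}^{q-1}h_t\re^{\ri tu}$ and $\mathcal K=|H|^2/(2\pi)$. If $Y$
is a centered stationary sequence with spectral density $p$, then:
\begin{equation}\label{eq:mean}
 \E|F_{bj}(Y)|^2=\int\mathcal K(\nu-y_j)\,p(\nu)\,d\nu.
\end{equation}
This is positive, as $\mathcal K$ has finitely many zeros. Hence $I>0$ almost
surely. We also have:
\begin{equation}\label{eq:K}
 \mathcal K(u)\geq\frac q{4\pi}\ \text{ for }|u|\leq\frac\pi q,\qquad
 \mathcal K(u)\leq\frac{Cq}{(1+q|u|)^4}\ \text{ for }|u|\leq\pi.
\end{equation}
Indeed, for $|u|\leq\pi/q$:
\[
 |H(u)|\geq\sum_th_t\cos((t-q/2)u)\geq\sum_th_t\sin(\pi t/q)=\sqrt{q/2}.
\]
The upper bound follows from $|H|^2\leq q$ when $|u|\leq2\pi/q$. When
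$2\pi/q\leq|u|\leq\pi$, it follows from $\cos(\pi/q)-\cos u\geq cu^2$ and the
identity:
\[
 2\big(\cos u-\cos(\pi/q)\big)H(u)=\sqrt{2/q}\,\sin(\pi/q)\,(1+\re^{\ri qu}).
\]

\subsection{Proof of Lemma \ref{lem:ent}}\label{sec:pf-ent}

Bisect the cells $k$ times, into intervals of length $l_k=2\pi2^{-k}/q$. Let
$p_k$ be the function equal on each of them to the mean of $p$. Then $p_0=p^\#$
and $p_k\to p$ a.e. We have
$\kl{p_{k+1}}{p_0}=\kl{p_{k+1}}{p_k}+\kl{p_k}{p_0}$, so Fatou's lemma gives
$\kl{p}{p^\#}\leq\sum_{k\geq0}\kl{p_{k+1}}{p_k}$. We use \eqref{eq:d1} with
$p_{k+1}\leq2p_k$, and then the joint convexity of
$(a,b)\mapsto(\sqrt a-\sqrt b)^2$, to get:
\[
 \kl{p_{k+1}}{p_k}\leq6\,\norm{\sqrt{p_{k+1}}-\sqrt{p_k}}_2^2
 \leq\frac6{l_k}\int_{-l_k}^{l_k}\omega_p(u)\,du
 \leq12\sum_j\beta_j(p)\min(4,j^2l_k^2).
\]
We conclude with $\sum_{k\geq0}\min(4,j^2l_k^2)\leq C\log(1+j^2/q^2)$. \qed

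\subsection{Proof of Lemma \ref{lem:coup}}\label{sec:pf-coup}

Let $(\xi_t)_{t\in\Z}$ be independent standard Gaussian variables, and write
$\sqrt{2\pi f(y)}=\sum_jc_j\re^{-\ri jy}$. The $c_j$ are real and square
summable, and the sequence $X_t=\sum_jc_j\xi_{t-j}$ has spectral density $f$.
The Gaussian vector $(X_1,\dots,X_n,\xi_1,\dots,\xi_n)$ has the law of
$(B_1Z,B_2Z)$ for some $n\times2n$ matrices $B_1$ and $B_2$. Their operator
norms are $\rho_n(f)^{1/2}$ and $1$. We set $I^\zeta=I[B_1\zeta]$ and
$G^\zeta=2\pi I[B_2\zeta]$. For each $y$, the map $a\mapsto\sqrt{I[a](y)}$ is a
seminorm, so (i) follows from \eqref{eq:pars}.

The variable $G^Z(y)$ is the mean of $m$ independent non-negative Gaussian
quadratic forms. Each has expectation $1$, hence variance at most $2$. This
gives the first two assertions of (ii). For the third one, set
$\phi_j=\int_{Q_j}\phi$ and $\Psi(l)=\sum_j\phi_j\cos(ly_j)$. Then
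$\int\phi\,G^Z$ is the mean of $m$ independent copies of
$\sum_{s,t=1}^{q-1}h_sh_t\Psi(s-t)\xi_s\xi_t$. By the discrete Parseval
identity, we have
$\sum_{s=1}^{q-1}\Psi(s-t)^2\leq q\sum_j\phi_j^2\leq2\pi\norm{\phi}_2^2$. So
each copy has variance:
\[
 2\sum_{s,t}h_s^2h_t^2\,\Psi(s-t)^2\leq\frac{8\pi}q\norm{\phi}_2^2.
\]
As $mq>n$, this proves (ii).

For $a\geq0$, the stationary sequence $X-\sqrt{2\pi}\,a\,\xi$ has spectral
density $(\sqrt f-a)^2$. Let $y\in Q_j$ and take $a=\sqrt{f(y)}$. The seminorm
property and \eqref{eq:mean} give:
\[
 \E\Big(\sqrt{I^Z(y)}-\sqrt{f(y)G^Z(y)}\Big)^2
 \leq\int_{-\pi}^\pi\mathcal K(u+y-y_j)\Big(\sqrt{f(y+u)}-\sqrt{f(y)}\Big)^2du.
\]
As $|y-y_j|\leq\pi/q$, we have $\mathcal K(u+y-y_j)\leq Cq(1+q|u|)^{-4}$ by
\eqref{eq:K}. Integrating in $y$, we bound the left hand side of (iii) by:
\[
 C\int_{-\pi}^\pi\frac{q\,\omega_f(u)}{(1+q|u|)^4}\,du
 \leq C\sum_j\beta_j(f)\min(1,j^2/q^2)\leq C\Delta_q(f)\leq Cm^2\Delta_n(f).
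\]
This ends the proof. \qed

\subsection{Proof of Lemma \ref{lem:ball}}\label{sec:pf-ball}

We use the following form of the Brascamp-Lieb inequality, see
\cite[Theorem 1]{CDP}. Let $(Y_j)$ be a centered Gaussian vector with variances
$\sigma_j^2>0$. Assume that its covariance matrix is at most
$\operatorname{diag}(P_j\sigma_j^2)$ in the sense of quadratic forms. Then, for
all non-negative measurable functions $\phi_j$:
\begin{equation}\label{eq:BL}
 \E\prod_j\phi_j(Y_j)\leq\prod_j\big(\E\,\phi_j(Y_j)^{P_j}\big)^{1/P_j}.
\end{equation}

We may write $X=X'+X''$, where $X'$ and $X''$ are independent Gaussian sequences
with spectral densities $p$ and $f-p$ (with $X''=0$ if $p=f$ a.e.). Only the
cells with $p_j^\#>0$ matter. By \eqref{eq:mean} and \eqref{eq:K}, we have
$\E|F_{1j}(X')|^2\geq p_j^\#/2$. So the real or the imaginary part of
$F_{1j}(X')$ has variance $\sigma_j^2\geq p_j^\#/4$. Call it $Y_j$, and let
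$a_j$ be the same part of $F_{1j}(X'')$. On $Q_j$ we have $I\geq(Y_j+a_j)^2/m$.
With $\eta=4/m$, this gives:
\[
 \log_+\Big(\frac{4p^\#}{m^3I}\Big)\leq
 L_j:=2\log_+\Big(\frac{\eta\,\sigma_j}{|Y_j+a_j|}\Big)\quad\text{on }Q_j.
\]

We now condition on $X''$, so that the $a_j$ are constants. The density of
$(Y_j+a_j)/\sigma_j$ is at most $1/\sqrt{2\pi}$. Hence, for
$0\leq\alpha\leq1/4$:
\begin{equation}\label{eq:mgf}
 \E\,\re^{\alpha L_j}
 \leq1+\frac1{\sqrt{2\pi}}\int_{-\eta}^\eta
 \Big(\big(\eta/|z|\big)^{2\alpha}-1\Big)dz
 =1+\frac{4\eta\alpha}{\sqrt{2\pi}\,(1-2\alpha)}\leq\re^{4\eta\alpha}.
\end{equation}
Set $\rho=\rho_n(p)$ and $\theta_j=\frac q{32\pi}\int_{Q_j}wp$, so that
$\theta_j\leq p_j^\#/16\leq\sigma_j^2/4$. By \eqref{eq:pars}, the vector $(Y_j)$
is the image of $X'$ by a linear map of norm at most $1$. Its covariance matrix
is thus at most $\rho$ times the identity. We apply \eqref{eq:BL} with
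$P_j=\rho/\sigma_j^2$, and then \eqref{eq:mgf} with
$\alpha=\theta_j/\sigma_j^2$:
\[
 \E\exp\Big(\frac1\rho\sum_j\theta_jL_j\Big)
 \leq\prod_j\Big(\E\,\re^{\theta_jL_j/\sigma_j^2}\Big)^{\sigma_j^2/\rho}
 \leq\exp\Big(\frac{4\eta}\rho\sum_j\theta_j\Big).
\]
This bound does not depend on $X''$. By Markov's inequality, we have
$\sum_j\theta_jL_j\leq4\eta\sum_j\theta_j+\rho t$ with probability at least
$1-\re^{-t}$. Multiplying by $32\pi/q$ and using $q>n/m$ gives the lemma. \qed

\end{document}
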